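\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bo}{\mathfrak b}
\newcommand{\id}{\mathfrak i}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\hW}{\widehat W}
\newcommand{\Ab}{\mathcal Ab}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bX}{\mathbf X}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Abelian ideals of a parabolic subalgebra]{A case-free formula for the number of abelian ideals of a parabolic subalgebra}
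\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Righi extended Peterson's $2^l$ theorem to parabolic subalgebras as a weighted count of abelian ideals. We evaluate this count for an arbitrary weight and an arbitrary dilation of the fundamental alcove. In particular, we obtain a formula for the number of abelian ideals of any parabolic subalgebra of any simple Lie algebra, in terms of the affine Dynkin diagram. We also give case-free formulas for the numbers of abelian and of ad-nilpotent ideals summed over a class of associated subsets of that diagram.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\g$ is a simple complex Lie algebra of rank $l$, with root system $\Delta$, simple roots $\Pi=\{\alpha_1,\dots,\alpha_l\}$ and highest root $\theta=\sum n_{\alpha_i}\alpha_i$. We form $\hP$ by adding the affine simple root $\alpha_0$, with $n_{\alpha_0}=1$, and we put $n_J=\prod_{\alpha\in J}n_\alpha$ for $J\subset\hP$.

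A subset $I\subset\Pi$ defines a standard parabolic subalgebra $\p_I$, and $\bo=\p_\emptyset$ is a Borel subalgebra. We write $\cF_I$ for the set of ad-nilpotent ideals of $\p_I$, that is, the ideals contained in its nilradical, and $\Ab_I$ for the set of abelian ones. We set $m=l-\sharp I$.

Our aim is to count these ideals without using the classification.

For $I=\emptyset$ this is well understood. Peterson found that $\sharp\Ab_\emptyset=2^l$ (see \cite{Ko}). Cellini and Papi \cite{CP1,CP2} attached to each $\id\in\cF_\emptyset$ an element $w_\id$ of the affine Weyl group, and deduced a uniform formula for $\sharp\cF_\emptyset$. For general $I$, Righi \cite[Theorem 4.7]{Ri} proved, by a case by case comparison of volumes, that
\begin{equation}\label{righi}
\sum_{\id\in\Ab_I}n_{w_\id^{-1}(I)}=2^m\,n_I .
\end{equation}
This gives $\sharp\Ab_I$ when the weights are all equal, as in types $A$ and $C$. She obtained the other values of $\sharp\Ab_I$, and those of $\sharp\cF_I$, from diagrams in the classical types and by computer in the exceptional ones. Chari, Dolbin and Ridenour \cite{CDR} recovered the abelian ideals of the classical types by listing antichains, and Renforth \cite{Re} recently transferred Righi's numbers to Lie superalgebras. As far as we know, neither number has been given by a formula valid in all types. Panyushev \cite[Section 3]{P2} asked for a closed formula for $\sharp\cF_I$.

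Our main result (theorem \ref{main}) evaluates the left hand side of \eqref{righi} with any weight in place of $J\mapsto n_J$, and any positive integer in place of $2$. The constant weight gives, for every $\g$ and every $I$,
\begin{equation}\label{exact}
\sharp\Ab_I=\sum_{s=0}^m2^{m-s}\sum_{b_1,\dots,b_s}\nu(I\cup\{b_1,\dots,b_s\})\;c_s\bigl(2\cdot(I;b_1,\dots,b_s)\bigr).
\end{equation}
Here the $b_i$ are distinct elements of $\hP\setminus I$, and $\nu(J)$ is $n_J$ times the square root of the Gram determinant of $J$. The functions $c_s$ are obtained by inverting the Laplacians of finite graphs, which are read off from the affine Dynkin diagram. The notation $2\cdot(I;b_1,\dots,b_s)$ is explained in section \ref{flags}. Identity \eqref{righi} is the case of theorem \ref{main} in which only the term $s=0$ survives, so it also receives a case-free proof.

We then sum over the subsets associated to $I$. We show that Peterson's value $2^m$ holds on average in all types, without weights (theorem \ref{average}). We also give a closed formula for the total number of ad-nilpotent ideals, refined by the number of generators (theorem \ref{catalan}). This answers Panyushev's question only for the sum over a class: we do not obtain a case-free formula for each $\sharp\cF_I$ separately.

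The wall crossing that we use is that of Howlett, Deodhar and Brink--Howlett (see \cite{BH}), in the geometric form studied by Iyama and Wemyss \cite{IW}. The expansion along flags is in the spirit of Hadwiger's invariants of polytopes (see \cite{Mc}) and of local Euler--Maclaurin formulas \cite{BV}.

Section \ref{general} fixes the notation on alcoves. Flags are introduced in section \ref{flags}, and the main theorem is proved in section \ref{volume}. Section \ref{assoc} treats associated subsets. In section \ref{remarks} we work out examples in the exceptional types and discuss what remains open.

\section{Generalities on alcoves}\label{general}

Let $V$ be the Euclidean space spanned by $\Delta$, let $W$ be the Weyl group, and let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices. The fundamental coweight dual to $\alpha\in\Pi$ is denoted by $\omega_\alpha$.

We view the affine root $\alpha+j\delta$ as the function $x\mapsto(\alpha,x)+j$ on $V$. Thus $\alpha_0=\delta-\theta$ and $\sum_{\alpha\in\hP}n_\alpha\alpha=1$. The scalar product of two affine roots is that of their gradients. The group $\hW=W\ltimes Q^\vee$ acts on $V$, and hence on the affine roots.

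Let $A=\{x;\ \alpha(x)\geq0\text{ for all }\alpha\in\hP\}$ be the closed fundamental alcove. For $J\subsetneq\hP$, let $H_J$ be the common zero set of $J$, and let $F_J=A\cap H_J$. The reflections in $J$ generate a finite group $W_J$. If $w_J$ is its longest element, then $\varepsilon_J=-w_J$ permutes $J$. A \emph{cell} is a simplex $wF_J$ with $w\in\hW$, and a \emph{flat} is the affine span of a cell. We use the following standard facts \cite{Bo}.

\begin{itemize}
\item The cells triangulate $V$. The cell $wF_J$ determines $J$, which is called its \emph{type}. The stabilizer of $F_J$ is $W_J$, and it fixes $H_J$ pointwise. The affine roots vanishing on $H_J$ form a root system with basis $J$.
\item The flats are the nonempty intersections of zero sets of affine roots. A flat $X$ is tiled by the cells which span it, called the \emph{alcoves of $X$}. A cell of codimension one in $X$ is a facet of exactly two alcoves of $X$, one on each side. Any two alcoves of $X$ are joined by successive crossings of facets.
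\item The stabilizer $\Omega$ of $A$ in $W\ltimes P^\vee$ permutes $\hP$, and $W\ltimes P^\vee=\hW\rtimes\Omega$. The group $\Omega$ acts simply transitively on $P^\vee/Q^\vee$. Its order $z$ is the number of $\alpha\in\hP$ with $n_\alpha=1$.
\end{itemize}

We also need the following known results.

\begin{theorem}\label{known}
There is an injection $\id\mapsto w_\id$ from $\cF_\emptyset$ to $\hW$ with the following properties, where $x_\id=w_\id^{-1}(0)$.

{\rm(a)} {\rm\cite{Ko,CP1}} The image of $\Ab_\emptyset$ is $\{w;\ wA\subset2A\}$.

{\rm(b)} {\rm\cite{CP2}} The map $\id\mapsto x_\id$ is a bijection onto $Q^\vee\cap\Sigma$, where $\Sigma=\{x;\ \alpha(x)\geq-1\text{ for all }\alpha\in\hP\}$.

{\rm(c)} {\rm(\cite{P2}, \cite[Theorem 3.3, Proposition 3.6]{Ri})} We have $\id\in\cF_I$ if and only if $w_\id^{-1}(I)\subset\hP$. For $\alpha\in\hP$, we have $w_\id(\alpha)\in\Pi$ if and only if $\alpha(x_\id)=0$.

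{\rm(d)} {\rm\cite{P1,So}} The number $\mathrm{gen}(\id)$ of minimal roots of $\id$ is the number of $\alpha\in\hP$ with $\alpha(x_\id)=-1$.
\end{theorem}

We say that $J\subset\hP$ is \emph{associated} to $I\subset\Pi$, and write $J\sim I$, if the set $\bar J$ of gradients of $J$ is $W$-conjugate to $I$. For an integer $k\geq1$, put $\alpha_0^{(k)}=k\delta-\theta$, and $\alpha^{(k)}=\alpha$ for $\alpha\in\Pi$. These roots define the simplex $kA$. Hence $kH_J$ is a flat, and $kF_J$ is a union of alcoves of $kH_J$. Set
$$
\cA^k_J=\{w\in\hW;\ wA\subset kA,\ w^{-1}(J^{(k)})\subset\hP\}.
$$
For $I\subset\Pi$, theorem \ref{known} identifies $\Ab_I$ with $\cA^2_I$. The next lemma extends \cite[Theorem 4.2]{Ri}.

\begin{lemma}\label{bij}
Let $J$ be associated to a subset of $\Pi$. Then $w\mapsto wF_{w^{-1}(J^{(k)})}$ is a bijection from $\cA^k_J$ onto the set of alcoves of $kH_J$ contained in $kF_J$.
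\end{lemma}

\begin{proof}
The map clearly takes its values in this set. By hypothesis, the roots of $\Delta$ in the span of $\bar J$ form a root system with basis $\bar J$. So the affine roots vanishing on $kH_J$ form a root system with basis $J^{(k)}$.

Let $\sigma=uF_K\subset kF_J$ be an alcove of $kH_J$. Then $u^{-1}(J^{(k)})$ and $K$ are bases of the same root system. Hence exactly one $w\in uW_K$ satisfies $w^{-1}(J^{(k)})=K$. It remains to see that $wA\subset kA$. The roots of $J^{(k)}$ are nonnegative on $wA$. If $\alpha\notin J$, then $\alpha^{(k)}$ is positive at the barycenter of $\sigma$, so it is nonnegative on $wA$ too.
\end{proof}

\section{Flags in $\hP$}\label{flags}

Fix $r$ with $0\leq r\leq l$, and put $m=l-r$.

\begin{definition}
For $0\leq s\leq m$, an \emph{$s$-flag} is a tuple $\bJ=(J;a_1,\dots,a_s)$, where $J\subset\hP$ has $r$ elements and the $a_i$ are distinct elements of $\hP\setminus J$. We put $J_t=J\cup\{a_1,\dots,a_t\}$, and we denote the set of $s$-flags by $\Fl_s$.
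\end{definition}

If $s<m$ and $a\notin J_s$, then appending $a$ gives an $(s+1)$-flag $\bJ a$. Put $L=J_s$, $K=L\cup\{a\}$ and $\pi=\varepsilon_K\varepsilon_L:L\to K$. We define
$$
\iota(\bJ a)=\bigl(\pi(J);\pi(a_1),\dots,\pi(a_s),\varepsilon_K(a)\bigr).
$$
The map $\pi$ preserves scalar products, and its image is $L'=\varepsilon_K(L)$. On $L'$ we have $\varepsilon_K\varepsilon_{L'}=\varepsilon_L\varepsilon_K=\pi^{-1}$. So $\iota$ is an involution of $\Fl_{s+1}$, and it does not change the set $K$.

Two $s$-flags $\bJ,\bJ'$ are \emph{adjacent} if $\iota(\bJ a)=\bJ'a'$ for some $a,a'$. The connected components for this relation are called \emph{classes}. The classes of $\Fl_m$ are single flags. These notions depend only on the affine Dynkin diagram.

We now give their geometric meaning. An \emph{oriented chain} $\bX$ consists of flats $X_0\supset\dots\supset X_s$ with $\dim X_t=m-t$, together with a side of $X_t$ in $X_{t-1}$ for each $t\geq1$. A flag $\bJ$ defines the oriented chain $H_\bJ$ formed by the flats $H_{J_t}$ and the sides $a_t\geq0$.

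Let $\sigma$ be an alcove of $X_s$. There is a unique sequence $\sigma=\sigma_s\subset\dots\subset\sigma_0$ in which $\sigma_{t-1}$ is an alcove of $X_{t-1}$ lying on the chosen side of $X_t$. The types of the $\sigma_t$ are the sets $J_t$ of a flag $\bJ$, which we call the \emph{$\bX$-type} of $\sigma$. Equivalently, $\sigma$ has $\bX$-type $\bJ$ if and only if some $w\in\hW$ satisfies $wH_\bJ=\bX$ and $wF_{J_s}=\sigma$.

\begin{lemma}\label{cross}
Let $s<m$, let $\sigma$ be an alcove of $X_s$ of $\bX$-type $\bJ$, and let $\rho$ be its facet of type $J_s\cup\{a\}$. Write $\iota(\bJ a)=\bJ'a'$. Then the other alcove of $X_s$ containing $\rho$ has $\bX$-type $\bJ'$, and $\rho$ is its facet of type $J'_s\cup\{a'\}$.
\end{lemma}

\begin{proof}
We may assume that $\bX=H_\bJ$, $\sigma=F_L$ and $\rho=F_K$, with $L$ and $K$ as above. Let $u=w_Lw_K$. For $\alpha\in L$ we have $u(\pi(\alpha))=-w_L\varepsilon_L(\alpha)=\alpha$. Hence $uH_{\bJ'}=H_\bJ$, and $uF_{L'}$ is an alcove of $H_L$ of $\bX$-type $\bJ'$. It contains $F_K$, because $u\in W_K$.

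Finally, $u(a')=-w_L(a)$ lies in $-a+\mathbb ZL$, so it agrees with $-a$ on $H_L$. Thus $a\leq0$ on $uF_{L'}$, and this alcove is not $\sigma$.
\end{proof}

It follows that the $\bX$-types of the alcoves of $X_s$ form exactly one class.

\begin{definition}
For $\bI\in\Fl_s$ and $k\geq1$, we denote by $k\cdot\bI$ the class attached in this way to the dilated chain $kH_\bI$.
\end{definition}

For $K\subsetneq\hP$, let $d(K)$ be the greatest common divisor of the $n_\alpha$ with $\alpha\notin K$.

\begin{lemma}\label{fold}
{\rm(a)} If $k=1$ or $\alpha_0\notin I_s$, then $k\cdot\bI$ is the class of $\bI$.

{\rm(b)} If $k\equiv k'$ modulo $d(I_s)$, then $k'\cdot\bI$ is the image of $k\cdot\bI$ under an element of $\Omega$.
\end{lemma}

\begin{proof}
In case (a) we have $kH_\bI=H_\bI$. For (b), we may therefore assume that $\alpha_0\in I_s$. Choose integers $y_\alpha$, for $\alpha\notin I_s$, with $\sum n_\alpha y_\alpha=k'-k$, and put $\mu=\sum y_\alpha\omega_\alpha$. Then $\beta^{(k')}(x+\mu)=\beta^{(k)}(x)$ for all $\beta\in I_s$. So the translation by $\mu$ carries $kH_\bI$ to $k'H_\bI$. It belongs to $\hW\rtimes\Omega$, and therefore acts on types through an element of $\Omega$.
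\end{proof}

\begin{remark}
{\rm In all cases, $k\cdot\bI$ is found by locating a single alcove. Take a generic point $x_s$ of $kF_{I_s}$, and then successively a point $x_{t-1}$ in the relative interior of $kF_{I_{t-1}}$, close to $x_t$. Bring $x_0$ into $A$ by simple reflections, and apply the same reflections to all the $x_t$. If $J_t$ is the set of elements of $\hP$ vanishing at the image of $x_t$, then $\bJ\in k\cdot\bI$.}
\end{remark}

\section{Volume of the faces and the number of abelian ideals}\label{volume}

For $J\subsetneq\hP$, let $G(J)=\det\bigl((\alpha,\beta)\bigr)_{\alpha,\beta\in J}$, with $G(\emptyset)=1$, and put
$$
\nu(J)=n_J\sqrt{G(J)}.
$$
For an $s$-flag we write $\nu(\bJ)=\nu(J_s)$. Note that $G(J_s)$ is constant on each class. The following formula contains \cite[Proposition 4.5]{Ri} and, for facets, \cite[Proposition 26]{Su}.

\begin{prop}\label{vol}
If $p=l-\sharp J$, then $p!\,\Vol_p(F_J)=l!\,\Vol_l(A)\,\nu(J)$.
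\end{prop}

\begin{proof}
This is clear for $J=\emptyset$. Let $p\geq1$, $a\notin J$ and $K=J\cup\{a\}$. The simplex $F_J$ is a pyramid with base $F_K$, and $a$ takes the value $1/n_a$ at its apex. The gradient of the restriction of $a$ to $H_J$ has length $\sqrt{G(K)/G(J)}$. So the height of the pyramid is $\nu(J)/\nu(K)$. Hence $p!\,\Vol_p(F_J)/\nu(J)=(p-1)!\,\Vol_{p-1}(F_K)/\nu(K)$, and we conclude by induction on $\sharp J$.
\end{proof}

A real function $g$ on $\Fl_{s+1}$ is \emph{odd} if $g\circ\iota=-g$. Its \emph{divergence} is the function on $\Fl_s$ given by
$$
(\dv g)(\bJ)=\sum_{a\notin J_s}g(\bJ a).
$$

\begin{definition}
An \emph{expansion} of a function $f$ on $\Fl_0$ consists of functions $f_s$ and $c_s$ on $\Fl_s$, for $0\leq s\leq m$, such that $f_0=f$, each $c_s$ is constant on classes, $f_1,\dots,f_m$ are odd, and
$$
f_s=c_s\nu+\dv f_{s+1}\quad(s<m),\qquad f_m=c_m\nu.
$$
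\end{definition}

There is a canonical expansion, constructed as follows. For a function $\phi$ on $\Fl_s$, let $\langle\phi\rangle$ be the function whose value on a class $\cC$ is $\sum_\cC\phi/\sum_\cC\nu$. For $s<m$, put
$$
(\nabla\phi)(\bJ a)=\phi(\bJ)-\phi(\bJ'),\qquad\text{where }\iota(\bJ a)=\bJ'a'.
$$
The function $\nabla\phi$ is odd, and $\mathcal L=\dv\nabla$ is the Laplacian of the adjacency graph of $\Fl_s$. We have $\sum\phi\,\mathcal L\psi=\frac12\sum\nabla\phi\,\nabla\psi$. So $\mathcal L$ is symmetric, and its kernel consists of the functions constant on classes. Hence $\mathcal L$ is invertible on the space of functions with sum zero on each class, and we may define
$$
T\phi=\nabla\mathcal L^{-1}\bigl(\phi-\langle\phi\rangle\nu\bigr).
$$
Then $T\phi$ is odd and $\phi=\langle\phi\rangle\nu+\dv T\phi$. This proves:

\begin{lemma}\label{exists}
For every function $f$ on $\Fl_0$, the functions $f_s=T^sf$ and $c_s=\langle T^sf\rangle$ form an expansion of $f$.
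\end{lemma}

For $\bI\in\Fl_s$ and a function $\phi$ on $\Fl_s$, let $S_k(\phi,\bI)$ be the sum of the values of $\phi$ at the $kH_\bI$-types of the alcoves of $kH_{I_s}$ contained in $kF_{I_s}$.

\begin{lemma}\label{stokes}
Let $\bI\in\Fl_s$.

{\rm(a)} If $c$ is constant on classes, then $S_k(c\nu,\bI)=k^{m-s}\nu(\bI)\,c(k\cdot\bI)$.

{\rm(b)} If $s<m$ and $g$ is odd, then $S_k(\dv g,\bI)=\sum_{b\notin I_s}S_k(g,\bI b)$.
\end{lemma}

\begin{proof}
(a) All the types which occur belong to $k\cdot\bI$. The volumes of the alcoves add up to that of $kF_{I_s}$, which is $k^{m-s}$ times that of $F_{I_s}$. Now apply proposition \ref{vol}.

(b) The left hand side is a sum over the pairs $(\sigma,\rho)$, where $\sigma\subset kF_{I_s}$ is an alcove of $kH_{I_s}$ and $\rho$ is a facet of $\sigma$. If $\sigma$ has $kH_\bI$-type $\bJ$ and $\rho$ has type $J_s\cup\{a\}$, the pair contributes $g(\bJ a)$.

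A facet $\rho$ which is not in the boundary of $kF_{I_s}$ occurs in two pairs. By lemma \ref{cross}, they contribute $g(\bJ a)+g(\iota(\bJ a))=0$.

The remaining $\rho$ are the alcoves of the flats $kH_{I_s\cup\{b\}}$ contained in $kF_{I_s\cup\{b\}}$, for $b\notin I_s$. Each of them arises from one $b$ and occurs in one pair. In this pair $\sigma$ lies on the side $b^{(k)}\geq0$, so the $kH_{\bI b}$-type of $\rho$ is $\bJ a$. These pairs therefore add up to the right hand side.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $I\subset\Pi$ have $r$ elements, and let $k\geq1$. Let $f$ be any real function on the subsets of $\hP$ with $r$ elements, and let $(f_s,c_s)$ be any expansion of $f$. Then
$$
\sum_{w\in\cA^k_I}f\bigl(w^{-1}(I)\bigr)=\sum_{s=0}^mk^{m-s}\sum_{\bI\in\Fl_s,\ I_0=I}\nu(\bI)\,c_s(k\cdot\bI).
$$
\end{theorem}

\begin{proof}
By lemma \ref{bij}, the left hand side is $S_k(f_0,I)$. By lemma \ref{stokes}, for every $\bI\in\Fl_s$,
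$$
S_k(f_s,\bI)=k^{m-s}\nu(\bI)\,c_s(k\cdot\bI)+\sum_{b\notin I_s}S_k(f_{s+1},\bI b),
$$
the last sum being absent if $s=m$. We apply this for $s=0,1,\dots,m$ in turn.
\end{proof}

\begin{corollary}\label{cor}
Let $I\subset\Pi$, and let $\cC$ be its class in $\Fl_0$.

{\rm(a)} Formula \eqref{exact} holds with $c_s=\langle T^s1\rangle$. With $k$ in place of $2$, it gives $\sharp\cA^k_I$.

{\rm(b)} The function $k\mapsto\sharp\cA^k_I$ is a quasi-polynomial of degree $m$, whose period divides the least common multiple of the $n_\alpha$. Its leading coefficient is $n_I\,\sharp\cC/\sum_{J\in\cC}n_J$.

{\rm(c)} For all $k\geq1$, we have $\sum_{w\in\cA^k_I}n_{w^{-1}(I)}=k^mn_I$.
\end{corollary}

\begin{proof}
Part (a) is the case $f=1$. The group $\Omega$ commutes with $\iota$ and preserves $\nu$, so the functions $\langle T^s1\rangle$ are $\Omega$-invariant. Part (b) then follows from lemma \ref{fold} and the fact that $G$ is constant on $\cC$. For (c), take $f(J)=n_J$, $c_0=1/\sqrt G$, and $f_s=c_s=0$ for $s\geq1$.
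\end{proof}

Taking for $f$ the indicator function of a subset $J$, we also obtain the number of abelian ideals of $\p_I$ with $w_\id^{-1}(I)=J$.

The terms with $s>0$ give further identities of the same shape as \eqref{righi}. We make them explicit for minimal parabolic subalgebras. Assume that $\g$ is simply laced and that $r=1$, and call a subdiagram of $\hP$ of type $A$ a \emph{path}. For even $s\leq l-1$ and $\alpha\in\hP$, put
$$
N_s(\alpha)=\sum_P(-1)^i\binom si\,n_P .
$$
Here $P$ runs over the paths with $s+1$ nodes containing $\alpha$, and $i$ is the distance from $\alpha$ to either end of $P$.

\begin{prop}\label{paths}
Let $\alpha\in\Pi$. Assume that $k\equiv1$ modulo $d(P)$ for every path $P$ with $s+1$ nodes. Then
$$
\sum_{w\in\cA^k_{\{\alpha\}}}N_s\bigl(w^{-1}(\alpha)\bigr)=k^{l-1-s}N_s(\alpha).
$$
\end{prop}

\begin{proof}
Call $\bJ\in\Fl_t$ a path flag if $J_0,\dots,J_t$ are all paths. Let $\psi$ be a function on the oriented paths with $t+1$ nodes which is multiplied by $(-1)^t$ under reversal. For a path flag $\bJ$, orient $J_t$, let $i$ be the number of nodes preceding $J_0$, and put $\tilde\psi(\bJ)=(-1)^i\psi(J_t)$. This does not depend on the orientation. Put $\tilde\psi=0$ on the other flags.

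For $t\geq1$, the involution $\iota$ preserves path flags and changes $i$ by one, so $\tilde\psi$ is odd. For $t\geq2$, we have $\dv\tilde\psi=\tilde\chi$, where $\chi(P)=\sum_a\psi(Pa)-\sum_a\psi(aP)$ and the sums run over the extensions of $P$ at its head and at its tail. The function $\chi$ is multiplied by $(-1)^{t-1}$ under reversal.

Let $f_s=\tilde\psi$ with $\psi(P)=n_P$. Put $f_t=\dv f_{t+1}$ for $t<s$, and $f_t=0$ for $t>s$. There are $\binom si$ path flags leading from $\alpha$ to $P$, so $f_0=N_s$. Moreover $f_s=c_s\nu$, where $c_s=(-1)^i/\sqrt{G(J_s)}$ on path flags and $c_s=0$ elsewhere. This function is constant on classes and $\Omega$-invariant. We have thus an expansion of $N_s$ with $c_t=0$ for $t\neq s$.

It remains to see that $c_s(k\cdot\bI)=c_s(\bI)$. For a path flag $\bI$, this follows from lemma \ref{fold}. Suppose now that $k\cdot\bI$ consists of path flags. Then each $I_t^{(k)}$ is a basis of a subsystem of full rank in a root system of type $A$. Such a subsystem is the whole system, so $\bI$ is a path flag. Hence both sides vanish when $\bI$ is not a path flag.
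\end{proof}

\section{Enumeration over associated subsets}\label{assoc}

Fix $I\subset\Pi$, with $r=\sharp I$. If $J\sim I$ and $\alpha_0\notin J$, then $\p_J$ and $\p_I$ have conjugate Levi factors. If $\alpha_0\in J$, then $\cA^2_J$ corresponds to the abelian ideals $\id$ of $\p_{J\setminus\{\alpha_0\}}$ for which $w_\id^{-1}(2\delta-\theta)\in\hP$.

\begin{theorem}\label{average}
For every $k\geq1$, the mean of $\sharp\cA^k_J$ over the subsets $J\subset\hP$ associated to $I$ is $k^m$.
\end{theorem}

\begin{proof}
Adjacent $0$-flags are $\hW$-conjugate, so these subsets form a union of classes. It suffices to treat one such class $\cC$. Let $X=H_K$ with $K\in\cC$. Since $\bar K$ is $W$-conjugate to a subset of $\Pi$, the flat $X$ contains a point $\mu\in P^\vee$. The lattice $\Lambda=Q^\vee\cap(X-\mu)$ has rank $m$. It acts freely on the alcoves of $X$ and preserves their types.

By lemma \ref{cross}, if $J,J'\in\cC$ are adjacent, crossing a facet gives a $\Lambda$-equivariant bijection between the alcoves of $X$ of type $J$ and those of type $J'$. So each type in $\cC$ occurs the same number $t$ of times modulo $\Lambda$. As $kX=X+(k-1)\mu$, the flat $kX$ has $k^mt\,\sharp\cC$ alcoves modulo $k\Lambda$.

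On the other hand, $kX$ is tiled by the simplices $k\sigma$, where $\sigma$ is an alcove of $X$. If $\sigma=wF_J$, then $k\sigma$ is the image of $kF_J$ under $x\mapsto kw(x/k)$, which belongs to $\hW$. By lemma \ref{bij}, $k\sigma$ contains $\sharp\cA^k_J$ alcoves of $kX$. Hence $t\sum_{J\in\cC}\sharp\cA^k_J=k^mt\,\sharp\cC$.
\end{proof}

We turn to ad-nilpotent ideals. The argument extends the one by which Panyushev \cite{P2} counts the ideals whose normalizer is $\bo$. We write $[t]$ for the coefficient of $t$ in a Laurent series.

\begin{theorem}\label{catalan}
We have
$$
\sum_{I'\subset\Pi,\ I'\sim I}\ \sum_{\id\in\cF_{I'}}q^{\mathrm{gen}(\id)}
=\frac1z\sum_{J\subset\hP,\ J\sim I}[t]\prod_{\alpha\in\hP\setminus J}\Bigl(q\,t^{-n_\alpha}+\frac1{1-t^{n_\alpha}}\Bigr).
$$
\end{theorem}

\begin{proof}
Let $E$ be the set of pairs $(J,x)$ with $J\sim I$ and $x\in P^\vee\cap\Sigma\cap H_J$. Give such a pair the weight $q^j$, where $j$ is the number of $\alpha\in\hP$ with $\alpha(x)=-1$. By theorem \ref{known}, the map $(I',\id)\mapsto(w_\id^{-1}(I'),x_\id)$ is a bijection from the pairs counted on the left onto the pairs of $E$ with $x\in Q^\vee$, and it preserves weights.

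The group $\Omega$ acts on $E$ and preserves weights. Since it acts simply transitively on $P^\vee/Q^\vee$, each orbit has $z$ elements, and exactly one of them has $x\in Q^\vee$. So the left hand side is the total weight of $E$ divided by $z$.

Finally, $x\mapsto(\alpha(x))_{\alpha\notin J}$ identifies $P^\vee\cap\Sigma\cap H_J$ with the set of families of integers $y_\alpha\geq-1$ satisfying $\sum n_\alpha y_\alpha=1$. The total weight of these families is the stated coefficient.
\end{proof}

At $q=1$, the term indexed by $J$ is the number of ways to write $1+\sum_{\alpha\notin J}n_\alpha$ as $\sum_{\alpha\notin J}n_\alpha y_\alpha$ with nonnegative integers $y_\alpha$.

\section{Remarks}\label{remarks}

\subsection{Minimal parabolic subalgebras in type $E_6$}

Every path omits a node with $n_\alpha=1$, so proposition \ref{paths} applies for all $k$. The first four columns below show that
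$$
1=\tfrac7{12}N_0+\tfrac1{24}N_2+\tfrac1{144}N_4,
$$
and the last two columns follow.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
n_\alpha&N_0&N_2&N_4&\sharp\cA^k_{\{\alpha\}}&\sharp\Ab_{\{\alpha\}}\\
\hline
1&1&6&24&(7k^5+3k^3+2k)/12&21\\
2&2&12&-96&(7k^5+3k^3-4k)/6&40\\
3&3&-54&216&(7k^5-9k^3+6k)/4&41\\
\hline
\end{array}
$$
In agreement with theorem \ref{average}, $3\cdot21+3\cdot40+41=7\cdot2^5$.

\subsection{Minimal parabolic subalgebras in type $F_4$}

Write $i$ for $\alpha_i$. The nodes $0,1,2$ are long, and the $n_\alpha$ are $1,2,3,4,2$ in the order $0,\dots,4$. An expansion of $1$ is given by $c_0\nu=n_\alpha/2$ on the long nodes, $c_0\nu=n_\alpha/3$ on the short nodes, $c_1=0$, $c_2=f_2/\nu$, $f_3=c_3=0$, and the following values. The value at $\iota(\bJ)$ is opposite to the value at $\bJ$, and all other values are zero:
\begin{gather*}
f_1(0;1)=f_1(1;2)=\tfrac12,\qquad f_1(4;3)=\tfrac13,\\
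f_2(0;1,2)=f_2(2;1,0)=\tfrac12,\qquad f_2(1;2,3)=1,\qquad f_2(4;3,2)=\tfrac13.
\end{gather*}
Only the $2$-flags with $I_1$ of type $A_2$ can contribute. For these, lemma \ref{fold} shows that $k\cdot\bI$ is the class of $\bI$, unless $I_2=\{0,1,2\}$ and $k$ is even.

In that case $kH_{I_2}$ contains a point of $Q^\vee$. The affine roots vanishing on it form a system of type $B_3$, with basis $\{\alpha_1,\alpha_2,(\alpha_0^{(k)}-\alpha_2)/2\}$. Thus $k\cdot\bI$ is the class of $(1;2,3)$ if $I_0=\{1\}$, and that of $(2;1,3)$ otherwise. Since $\nu(\{0,1,2\})=\frac12\nu(\{1,2,3\})$, theorem \ref{main} gives:
$$
\begin{array}{|c|c|c|c|c|}
\hline
&\alpha_1&\alpha_2&\alpha_3&\alpha_4\\
\hline
k\text{ odd}&k^3&(3k^3-k)/2&(4k^3-k)/3&(2k^3+k)/3\\
k\text{ even}&k^3+2k&(3k^3-3k)/2&(4k^3-k)/3&(2k^3+k)/3\\
k=2&12&9&10&6\\
\hline
\end{array}
$$
These four numbers appear in the table of \cite[Section 6]{Ri}, but in the order $\alpha_4,\alpha_1,\alpha_3,\alpha_2$. The nodes of that table must be read in this order: nine ideals for $\alpha_4$ would contradict \eqref{righi}, whose right hand side is then $16$ while each term is at least $2$.

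With this reading, the table also agrees with theorem \ref{catalan}. The theorem gives $23+27+34=35+49$ for the long roots, and $29+27=32+24$ for the short ones.

\subsection{Ad-nilpotent ideals of a single parabolic subalgebra}

Theorem \ref{catalan} determines $\sharp\cF_I$ when the subsets of $\Pi$ associated to $I$ form one orbit under the automorphisms of the Dynkin diagram. In general the terms of the sum differ. For $I$ of type $A_5$ in $E_8$, for instance, the theorem gives $27+29+27+17+34=134$, and Righi's four values, reproduced in \cite{Re}, are $36$, $34$, $39$ and $25$. So $\sharp\cF_I$ is not determined by the Levi factor.

Our proof of theorem \ref{main} does not carry over to $\cF_I$, because the alcoves $w_\id A$, for $\id\in\cF_\emptyset$, do not fill a convex polytope, already in type $A_2$. A case-free formula for each $\sharp\cF_I$ remains to be found.

\end{document}
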